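# Minimum k-Cut below factor two: a 2 − Ω(log h / log k) trade-off and an equivalence with small-set expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao, Cai and Yao showed that greedy splitting approximates Minimum $k$-Cut within about $2-h/k$ in time $n^{O(h)}$. We give a deterministic algorithm with ratio $2-\Omega(\log h/\log k)$ and running time $2^{O(h)}\mathrm{poly}(n)$. In polynomial time, this improves the saving over factor 2 from order $1/k$ to order $\log\log k/\log k$. It also gives a ratio bounded away from 2 in time $2^{O(k^\beta)}\mathrm{poly}(n)$ for every fixed $\beta>0$. Finally, we prove that distinguishing a gap of $2-\varepsilon$ for Minimum $k$-Cut is equivalent to gap small-set expansion with the set size given in the input.

## 1. Introduction

Let $G=(V,E,w)$ be a connected graph with $n$ vertices and positive rational edge weights, and let $2\le k\le n$. A *$k$-cut* is an edge set whose removal leaves at least $k$ components. Let $\mathrm{OPT}$ be the minimum weight of a $k$-cut. Logarithms are to base 2, and polynomial factors in running times include the bit length of the input.

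### Previous results

**Polynomial time.** Saran and Vazirani [SV] gave ratio $2-2/k$. Xiao, Cai and Yao [XCY] showed that repeatedly removing a minimum $h$-way split gives ratio $2-h/k+O(h^2/k^2)$ in time $n^{O(h)}$, and that their analysis is tight. To our knowledge, for $k=n^{\Omega(1)}$ the best polynomial-time ratio has remained $2-O(1/k)$.

**Ratios bounded away from 2.** Gupta, Lee and Li obtained ratio $1.9997$ in time $2^{O(k^6)}\mathrm{poly}(n)$ [GLL1], and then $1.81$ in time $2^{O(k^2)}\mathrm{poly}(n)$ [GLL2]. Kawarabayashi and Lin [KL] obtained $5/3+\varepsilon$. Lokshtanov, Saurabh and Surianarayanan [LSS] obtained $1+\varepsilon$ in time $(k/\varepsilon)^{O(k)}\mathrm{poly}(n)$, and Li and Vaughn [LV] recently improved the dependence on $n$. All these running times are at least exponential in $k$.

**Hardness.** Manurangsi [Man] showed that, under the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer [RS], ratio $2-\varepsilon$ is NP-hard for every fixed $\varepsilon>0$.

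These results leave three questions. How far below 2 can one go in polynomial time? Does a constant improvement need time exponential in $k$? Is small-set expansion the only obstacle to such an improvement?

### New results

**Theorem 1.** There are an absolute constant $c>0$ and a deterministic algorithm that, given $G$, $k$ and an integer $2\le h\le k$, runs in time $2^{O(h)}\mathrm{poly}(n)$ and returns a $k$-cut of weight at most
$$\Bigl(2-c\,\frac{\log h}{\log k}\Bigr)\mathrm{OPT}.$$

Taking $h=\min\{k,\max\{2,\lceil\log n\rceil\}\}$ or $h=\lceil k^\beta\rceil$ gives the following.

**Corollary 2.** Minimum $k$-Cut can be approximated

1. within $2-c\min\{1,\log\log n/\log k\}$ in polynomial time;
2. within $2-c\beta$ in time $2^{O(k^\beta)}\mathrm{poly}(n)$, for every $\beta\in(0,1]$.

The improvement is asymptotic. The proof gives $c=10^{-14}$, which we have not tried to optimize.

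The form of part 2 is conditionally best possible. Suppose that for one fixed $\varepsilon>0$, ratio $2-\varepsilon$ were achievable in time $2^{O(k^\beta)}\mathrm{poly}(n)$ for every $\beta>0$. By [Man], either SSEH would fail or $\mathrm{NP}\subseteq\bigcap_{\beta>0}\mathrm{DTIME}(2^{n^\beta})$.

For a square matrix $M$ and an index set $X$, write $M(X)=\sum_{u,v\in X}M_{uv}$. Consider two promise problems.

* **GapCut$(\varepsilon)$.** Given $(G,k,B)$, distinguish $\mathrm{OPT}\le B$ (YES) from $\mathrm{OPT}>(2-\varepsilon)B$ (NO).
* **SSE$(\eta)$.** Given a symmetric stochastic rational $N\times N$ matrix $P$ and an integer $1\le s\le N/2$, distinguish the case that some $s$-element set $S$ has $P(S)\ge(1-\eta)s$ (YES) from the case that every $s$-element set has $P(S)\le\eta s$ (NO).

**Theorem 3.** There are deterministic polynomial-time many-one reductions

1. from GapCut$(10^{-8}\eta^4)$ to SSE$(\eta)$, for every rational $\eta\in(0,1/2)$;
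2. from SSE$(\varepsilon^3/32000)$ to GapCut$(\varepsilon)$, for every rational $\varepsilon\in(0,1)$.

Hence GapCut$(\varepsilon)$ is NP-hard for all $\varepsilon$ if and only if SSE$(\eta)$ is NP-hard for all $\eta$. Likewise, some GapCut$(\varepsilon)$ is solvable in polynomial time if and only if some SSE$(\eta)$ is.

Part 1 is new. Part 2 adapts Manurangsi's reduction to arbitrary $s$. SSEH asserts that SSE$(\eta)$ is NP-hard even when $s/N$ is a constant depending on $\eta$. Our equivalence concerns the version in which $s$ is unrestricted, and we do not claim that hardness of $k$-Cut implies SSEH itself.

### Method

Section 2 uses the Lagrangian relaxation of Barahona [Bar] and Ravi and Sinha [RaS]. After scaling, each new component can be obtained at cost at most 2. The only difficult case is when the optimum pays about 1 per component.

Section 3 shows that if greedy splitting with at most four parts makes no saving in this case, the optimum is a poorly expanding set in an explicit auxiliary graph. The observation that near-minimum cuts are laminar when there is no cheap 4-way split is from [GLL1]. The main new point is that almost all of the optimum's weight runs between *siblings* of this laminar family, with a loss linear in the error parameter.

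Section 4 gives a small-set expansion algorithm whose running time is subexponential in the size of the set, rather than in the size of the graph. It follows the dichotomy of Arora, Barak and Steurer [ABS], but replaces subspace enumeration by localization and Maurey-type sampling. The polynomial-time local algorithms of [KwL, OT] may return sets polynomially larger than the target, which is too large for our purpose.

## 2. The Lagrangian framework

The *gain* of an edge set in a graph is the increase in the number of components caused by its removal. For fixed $q$, a minimum-weight edge set of gain at least $q$ can be found in polynomial time [GH; see also XCY, §2].

If an edge set has gain $t\ge1$ and weight $W$, then the components it breaks fall into at least $t+1$ pieces. The boundaries of these pieces have total weight at most $2W$. Therefore
$$\text{some edge set of gain at least 1 has weight at most } \frac{2W}{t+1}. \tag{1}$$

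Let $\kappa(F)$ be the number of components of $G-F$. Since $\kappa(F)=n-\operatorname{rank}(E\setminus F)$ in the graphic matroid, the function $g_\lambda(F)=w(F)-\lambda\kappa(F)$ is submodular for $\lambda\ge0$.

The function $\lambda\mapsto\min_F g_\lambda(F)$ is concave and piecewise linear. Its slope is $-1$ near zero and $-n$ for large $\lambda$. So at some breakpoint $\lambda>0$ there are minimizers $F^-,F^+$ with
$$\kappa(F^-)<k\le\kappa(F^+).$$
The breakpoints and these minimizers are computable in polynomial time; they form the principal sequence of partitions [Nar, Bar, RaS].

Scale the weights so that $\lambda=1$, and put
$$g=g_1,\qquad b=w(F^-),\qquad r=k-\kappa(F^-)\ge1.$$
Let $F^*$ be an optimal $k$-cut. Then
$$0\le g(F^*)-g(F^-)\le \mathrm{OPT}-b-r. \tag{2}$$

For any edge sets $F,F'$, submodularity gives
$$g(F\cup F')-g(F)\le g(F')-g(F\cap F')\le g(F')-g(F^-).$$
Thus, if $t$ is the gain of $F'\setminus F$ in $G-F$,
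$$t\ge\kappa(F')-\kappa(F),\qquad w(F'\setminus F)\le t+g(F')-g(F^-). \tag{3}$$

**Lemma 4 (completion).** Any edge set $F$ can be extended in polynomial time to a $k$-cut of weight at most $w(F)+2\max\{0,k-\kappa(F)\}$.

*Proof.* If $\kappa(F)<k$, then (3) with $F'=F^+$ gives an edge set in $G-F$ of gain $t\ge1$ and weight at most $t$. By (1), some component has a minimum cut of weight less than 2. Remove it and repeat. ∎

Fix $0<\gamma\le1/100$. An edge set in a graph is a *cheap split of order $q$*, where $q\ge1$, if its gain is at least $q$ and its weight is at most $(2-\gamma)q$.

For $F\supseteq F^-$, put $j=j(F)=\kappa(F)-\kappa(F^-)$. Call $F$ *economical* if
$$w(F)\le b+(2-\gamma)\min\{j,r\}.$$
The set $F^-$ is economical. If $F$ is economical and $j<r/2$, then adding a cheap split of $G-F$ of order $q\le\lceil r/2\rceil$ keeps it economical, because $j+q\le r$. By Lemma 4, an economical set extends to a $k$-cut of weight at most
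$$b+2r-\gamma\min\{j,r\}. \tag{4}$$

**Lemma 5.** Suppose that $\mathrm{OPT}\le(1+\gamma)r$ and that $F$ is economical with $j<r/2$. Then $G-F$ has an edge set of gain $t$ and weight at most $(1+2\gamma)t$, where
$$r-j\le t\le j+(1+\gamma)r\le2r.$$
If $r\le5$, then $G-F$ has a cheap split of order 1.

*Proof.* Take $F^*\setminus F$. By (2) and (3), its gain satisfies $t\ge r-j>r/2$, and its weight is at most $t+\gamma r\le(1+2\gamma)t$. Since $g(F\cup F^*)\ge g(F^-)$,
$$j+t\le w(F\cup F^*)-b\le 2j+\mathrm{OPT}.$$
This gives the upper bound on $t$. If $r\le5$, then $t\le10$, and (1) gives a cut of weight at most $\frac{20}{11}(1+2\gamma)\le2-\gamma$. ∎

## 3. The structure left when greedy splitting stalls

**Lemma 6.** Let $0<\gamma\le\tau\le1/10$. Let $H$ be a weighted graph, possibly disconnected, with no cheap split of order 1, 2 or 3. In polynomial time one can compute a symmetric nonnegative matrix $M$, with zero diagonal and row sums at most 1, that has the following properties.

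**(a)** Given a nonempty index set $X$, one can find in polynomial time an integer $1\le q\le|X|$ and an edge set of $H$ of gain at least $q$ and weight at most $(2+\tau)q-M(X)$.

**(b)** If $H$ has an edge set of gain $t\ge1$ and weight at most $(1+2\gamma)t$, then some index set $\mathcal G$ satisfies
$$|\mathcal G|\le t,\qquad M(\mathcal G)\ge(1-800\gamma/\tau)\,t.$$

### Construction

Write $\partial A$ for the edge boundary of a vertex set $A$ in $H$, and $d(A)$ for its weight. For disjoint $A,B$, write $w(A,B)$ for the weight of the edges between them. Since there is no cheap split of order 1, every nonempty proper subset $A$ of a component satisfies
$$x_A:=d(A)-(2-\gamma)>0.$$
In particular $d(A)>1.9$.

Choose a root in each component. Let $\mathcal L$ consist of the nonempty sets $A$ that lie in one component, avoid its root, and have $d(A)\le2+\tau$. Each such cut is within a factor $2.1/1.9$ of the minimum cut of its component. All cuts within a fixed factor of the minimum can be listed in deterministic polynomial time [NNI], so we can compute $\mathcal L$.

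The family $\mathcal L$ is laminar. Indeed, suppose $A,B\in\mathcal L$ intersect and neither contains the other. Removing $\partial A\cup\partial B$ separates $A\cap B$, $A\setminus B$, $B\setminus A$ and the root from one another. Its weight is at most $4.2<3(2-\gamma)$, so it is a cheap split of order 3, a contradiction.

For disjoint $A,B\in\mathcal L$, the set $\partial A\cup\partial B$ has gain at least 2 and weight $d(A)+d(B)-w(A,B)$. It is not cheap, so
$$w(A,B)\le x_A+x_B. \tag{5}$$

The *parent* of $A\in\mathcal L$ is the smallest member of $\mathcal L$ properly containing $A$. If there is none, the parent is the component containing $A$. Distinct sets with the same parent are *siblings*, and siblings are disjoint. Index $M$ by $\mathcal L$, and set
$$M_{AB}=\frac{w(A,B)}{\max\{2,d(A),d(B)\}}$$
if $A,B$ are siblings, and $M_{AB}=0$ otherwise. The row sums are at most 1.

### Proof of (a)

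Let $X'$ consist of those $A\in X$ that contain a vertex $v_A$ lying in no smaller member of $X$. Put $q=|X'|\ge1$, and remove $\bigcup_{A\in X'}\partial A$. The vertices $v_A$ and the roots now lie in pairwise different components, so the gain is at least $q$.

Suppose an edge $uv$ joins siblings $A,B\in X$, with $u\in A$ and $v\in B$. The edge determines this pair, since $A$ is the largest member of $\mathcal L$ containing $u$ but not $v$, and symmetrically for $B$. The smallest member of $X$ containing $u$ belongs to $X'$ and lies inside $A$. The same holds for $v$ and $B$. So the edge is counted at least twice in $\sum_{A\in X'}d(A)$.

Such edges have total weight at least $M(X)$. The removed weight is therefore at most $(2+\tau)q-M(X)$. ∎

### Proof of (b)

Remove the given edge set and call the resulting components *pieces*. Boundaries are still measured in $H$. Exactly $t$ pieces contain no root, and the boundary weights of all pieces sum to at most $(2+4\gamma)t$. Hence
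$$\sum_{A\text{ without a root}}x_A+\sum_{A\text{ with a root}}d(A)\le5\gamma t. \tag{6}$$

Call a piece *good* if it belongs to $\mathcal L$, and *bad* otherwise. Let $\mathcal G$ be the set of good pieces, so $|\mathcal G|\le t$. For $A\in\mathcal G$, let $z_A$ be the weight of the edges from $A$ to bad pieces, and put $y_A=x_A+z_A$. We write $x(X),y(X),z(X)$ for sums over $X\subseteq\mathcal G$.

A bad piece without a root has $x_A>\tau$, and hence $d(A)\le2+x_A\le3x_A/\tau$. With $\Delta=15\gamma t/\tau$, inequality (6) gives
$$|\mathcal G|\ge t-\Delta/3,\qquad y(\mathcal G)\le\Delta. \tag{7}$$

Let $\mathcal B$ be the set of members of $\mathcal L$ that are parents of good pieces. The main step is to show that $\mathcal B$ is small.

**Claim.** $|\mathcal B|\le24\Delta$.

*Proof.* Let $U$ be a vertex set such that each good piece is contained in $U$ or disjoint from it. Let $X$ be the set of good pieces in $U$, and suppose $m=|X|\ge1$. Edges from $X$ to other good pieces leave $U$, so (5) gives
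$$d(U)\ge1.9m-z(X)-2(m-1)x(X)\ge1.9m-2m\,y(X).$$
Consequently,
$$d(U)\le1.4m\quad\Longrightarrow\quad y(X)\ge1/4. \tag{8}$$

Regard $\mathcal B$ as a forest under inclusion. For $B\in\mathcal B$, let $\mathcal G_B\neq\emptyset$ be the set of good pieces with parent $B$. Since $B$ properly contains a good piece, it is not contained in one. By laminarity, each good piece is inside $B$ or disjoint from it. The good pieces inside $B$ are exactly those in the sets $\mathcal G_{B'}$ with $B'\in\mathcal B$ and $B'\subseteq B$.

*Leaves.* We show that $y(\mathcal G_B)\ge1/4$ for each leaf $B$. If $|\mathcal G_B|\ge2$, apply (8) with $U=B$, using $d(B)\le2.1$. If $\mathcal G_B=\{A\}$, then $B\setminus A$ is nonempty and meets only bad pieces. Thus
$$1.9<d(B\setminus A)=d(B)-d(A)+2w(A,B\setminus A)\le0.2+2z_A,$$
and $y_A>1/4$.

*Paths.* Let $\ell$ be the number of leaves. At most $\ell$ nodes have two or more children. The nodes with exactly one child form at most $2\ell$ maximal paths. Divide each path into consecutive triples, leaving at most two nodes over, and let $p$ be the total number of triples. Then $|\mathcal B|\le6\ell+3p$.

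Consider a triple $B_1\subset B_2\subset B_3$, and let $B_0$ be the child of $B_1$ in $\mathcal B$. The set $U=B_3\setminus B_0$ has $d(U)\le4.2$. Its good pieces are those of $\mathcal G_{B_1}\cup\mathcal G_{B_2}\cup\mathcal G_{B_3}$, of which there are at least three. By (8), their total $y$-value is at least $1/4$.

The leaves and triples account for disjoint sets of good pieces. So $\ell+p\le4\Delta$ by (7), and $|\mathcal B|\le24\Delta$. ∎

Now consider an edge joining good pieces $A,A'$ with different parents $B,B'$. It lies in $\partial B\cup\partial B'$. Otherwise $A'$ meets $B$, so $A'\subsetneq B$ and $B'\subseteq B$; by symmetry we would have $B=B'$. Components have empty boundary, so by the Claim these edges have total weight at most $2.1\cdot24\Delta$.

Let $W$ be the total weight of the edges between good siblings. Using (7) and $\gamma t/2\le\Delta/300$,
$$W\ge\tfrac12\bigl((2-\gamma)|\mathcal G|-\Delta\bigr)-50.4\Delta\ge t-51.3\Delta.$$
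Finally, $\max\{2,d(A),d(B)\}\le2+x_A+x_B$, so siblings satisfy $2M_{AB}\ge w(A,B)\bigl(1-\frac{x_A+x_B}{2}\bigr)$. Summing over pairs of good siblings,
$$M(\mathcal G)\ge W-\tfrac12\sum_{A\in\mathcal G}x_Ad(A)\ge t-53\Delta\ge(1-800\gamma/\tau)\,t. \qquad ∎$$

## 4. Small-set expansion in time subexponential in the set size

**Theorem 7.** Let $M$ be a symmetric nonnegative rational $N\times N$ matrix with row sums at most 1. Let $1\le s\le N$ be an integer, and let $0<\alpha\le1/100$ be rational. There is a deterministic algorithm with running time $\exp(O(s^{72\alpha}))\,\mathrm{poly}(N)$ that either reports failure or returns a nonempty set $X$ with
$$|X|\le3700s,\qquad M(X)\ge|X|/1400.$$
It does not fail if some set $S$ has $|S|=s$ and $M(S)\ge(1-\alpha)s$.

Throughout the proof, $\|\cdot\|$ is the Euclidean norm. All eigenvalues of $M$ lie in $[-1,1]$.

### 4.1 A sufficient target

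It suffices to find a nonempty set $Y$ with
$$|Y|\le100s,\qquad \|M\mathbf 1_Y\|^2\ge|Y|/18. \tag{9}$$
Indeed, the entries of $M\mathbf 1_Y$ lie in $[0,1]$ and sum to at most $|Y|$. Let $Y'$ index the entries that are at least $1/36$. Then $|Y'|\le36|Y|$, and the squares of the other entries sum to at most $|Y|/36$. So the entries indexed by $Y'$ sum to at least $|Y|/36$. The set $X=Y\cup Y'$ has $|X|\le37|Y|$ and $M(X)\ge|Y|/36\ge|X|/1400$.

The algorithm lists the candidates described below and tests (9) for each. Put
$$L=\lceil\log s\rceil+7,\qquad \mu=2^{4+\lceil24\alpha L\rceil}.$$
Then $\mu\le2^L$ and $\mu=O(s^{24\alpha})$.

### 4.2 Case 1: some index $v$ has $\|M^Le_v\|^2\ge1/s$

Put $f=M^Le_v$, so $f\ge0$ and $\|f\|_1\le1$. By Cauchy–Schwarz, the numbers $a_i=\|M^ie_v\|^2$ satisfy $a_i^2\le a_{i-1}a_{i+1}$. Since $a_0=1$,
$$\frac{\|Mf\|^2}{\|f\|^2}=\frac{a_{L+1}}{a_L}\ge a_L^{1/L}\ge\frac12.$$

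Obtain $\tilde f$ from $f$ by setting the entries below $1/(100s)$ to zero. Its support has size at most $100s$, and $\|f-\tilde f\|^2\le1/(100s)\le\|f\|^2/100$. So $\tilde f\ne0$ and $\|M\tilde f\|\ge0.6\|f\|$, which gives $\|M\tilde f\|^2\ge\|\tilde f\|^2/3$.

The candidates are the level sets $Y_\theta=\{u:\tilde f_u^2>\theta\}$ for $\theta\ge0$. We have $\int_0^\infty|Y_\theta|\,d\theta=\|\tilde f\|^2$. By Cauchy–Schwarz,
$$\int_0^\infty\|M\mathbf 1_{Y_\theta}\|^2d\theta
=\sum_{u,u'}(M^2)_{uu'}\min\{\tilde f_u^2,\tilde f_{u'}^2\}
\ge\frac{\|M\tilde f\|^4}{\sum_{u,u'}(M^2)_{uu'}\max\{\tilde f_u^2,\tilde f_{u'}^2\}}.$$
The denominator is at most $2\|\tilde f\|^2$, so the right side is at least $\|\tilde f\|^2/18$. Some nonempty level set therefore satisfies (9).

### 4.3 Case 2: every index $v$ has $\|M^Le_v\|^2<1/s$

**A spectral filter.** Let
$$\psi(x)=\frac{\mu x^{2L}}{1+\mu x^{2L}},\qquad K=\psi(M).$$
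The matrix $K$ is rational and can be computed exactly in polynomial time. We have $0\le\psi(x)\le\min\{1,\mu x^{2L}\}\le(\mu x^{2L})^{1/L}\le2x^2$. In particular $K_{vv}\le\mu\|M^Le_v\|^2\le\mu/s$. Hence
$$0\preceq K\preceq I,\qquad K\preceq2M^2,\qquad |K_{uv}|\le\mu/s\quad\text{for all }u,v. \tag{10}$$

Define the symmetric neighbourhoods $\Gamma(v)=\{u:K_{uv}\ge1/(16s)\}$. Since $\sum_uK_{uv}^2=(K^2)_{vv}\le K_{vv}\le\mu/s$, we have $|\Gamma(v)|\le256\mu s$.

**The candidates.** For each starting index $v_0$, define
$$U_0=\Gamma(v_0),\qquad U_{i+1}=U_i\cup\Bigl\{u:|\Gamma(u)\cap U_i|\ge\frac{s}{64\mu^2}\Bigr\}.$$
Double counting gives $|U_{i+1}|\le(1+2^{14}\mu^3)|U_i|$. Thus, for $i\le32\mu$,
$$|U_i|\le D\cdot\frac{s}{4\mu},\qquad\text{where } D=1024\mu^2(1+2^{14}\mu^3)^{32\mu}. \tag{11}$$

Choose a prime $Q\in[N,2N]$ and identify the indices with distinct residues modulo $Q$. For every $v_0$, every $0\le i<32\mu$, all $a,a'\in\mathbb Z_Q$ and every $\ell\in\{1,\dots,Q\}$, form
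$$R=\{u\in U_i:(au+a'\bmod Q)<\ell\}.$$
Discard $R$ if $|R|>404\mu D$. Otherwise, for every $Z\subseteq R$ with $|Z|\le404\mu$ and every $1\le m\le s$, list the index set of the $m$ largest entries of $K\mathbf 1_Z$, breaking ties arbitrarily.

The running time is
$$(404\mu D+1)^{404\mu}\,\mathrm{poly}(N)\le\exp(O(\mu^3))\,\mathrm{poly}(N)=\exp(O(s^{72\alpha}))\,\mathrm{poly}(N).$$

It remains to show that some candidate satisfies (9) when $S$ exists.

**Step 1: a subset with large row sums.** We have $\mathbf 1_S^{\top}(I-M)\mathbf 1_S\le\alpha s$. So at least $5/6$ of the squared norm of $\mathbf 1_S$ lies on eigenvalues $x\ge1-6\alpha$. For these, $x^{2L}\ge2^{-24\alpha L}$, because $1-u\ge4^{-u}$ on $[0,1/2]$. Hence $\psi(x)\ge16/17$, and $K(S)\ge3s/4$.

Choose a nonempty $S_0\subseteq S$ maximizing $K(S_0)/|S_0|$. For each $v\in S_0$, maximality gives
$$2\sum_{u\in S_0}K_{uv}-K_{vv}=K(S_0)-K(S_0\setminus\{v\})\ge\frac34.$$
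Therefore
$$\sum_{u\in S_0}K_{uv}\ge\frac38\qquad(v\in S_0). \tag{12}$$
Indices outside $\Gamma(v)$ contribute at most $1/16$ to this sum. By (10), $|\Gamma(v)\cap S_0|\ge s/(4\mu)$.

**Step 2: localization.** Take $v_0\in S_0$. Some $0\le i<32\mu$ satisfies $|S_0\cap(U_{i+1}\setminus U_i)|\le s/(32\mu)$. Put $W=S_0\cap U_i$. Then $s/(4\mu)\le|W|\le s$, and $|U_i|\le D|W|$ by (11).

We bound the sum of $K_{uv}$ over $v\in W$ and $u\in S_0\setminus W$ in three parts.

* Pairs with $u\in U_{i+1}$ contribute at most $|W|\cdot\frac{s}{32\mu}\cdot\frac\mu s=|W|/32$.
* Pairs with $u\notin U_{i+1}$ and $v\in\Gamma(u)$ contribute at most $s\cdot\frac{s}{64\mu^2}\cdot\frac\mu s\le|W|/16$.
* The remaining pairs have $K_{uv}<1/(16s)$ and contribute at most $|W|/16$.

Summing (12) over $v\in W$ now gives
$$K(W)\ge\Bigl(\frac38-\frac5{32}\Bigr)|W|\ge\frac{|W|}5. \tag{13}$$

**Step 3: sampling.** For an index set $A$, write $\phi_A=K^{1/2}\mathbf 1_A$, so $\|\phi_A\|^2=K(A)$. Take $\ell=\min\{Q,\lceil100\mu Q/|W|\rceil\}$ and $p=\ell/Q$. Choose $a,a'$ uniformly and independently. The events $u\in R$, for $u\in U_i$, are then pairwise independent and have probability $p$.

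Put $Z=R\cap W$. Then $\mathbb E|Z|=p|W|\le101\mu$ and $\mathbb E|R|\le101\mu D$. Also
$$\mathbb E\|\phi_Z-p\phi_W\|^2=p(1-p)\sum_{v\in W}K_{vv}\le p(1-p)\mu\le\frac{\|p\phi_W\|^2}{20}.$$
The last inequality is trivial if $p=1$. Otherwise it follows from $p\ge100\mu/|W|$ and (13).

By Markov's inequality, with probability at least $1-\frac14-\frac14-\frac15>0$ we have simultaneously
$$|Z|\le404\mu,\qquad |R|\le404\mu D,\qquad\|\phi_Z-p\phi_W\|\le\tfrac12\|p\phi_W\|.$$
Fix such an outcome. The algorithm considers this $Z$. Moreover $\phi_Z\ne0$, and the angle between $\phi_Z$ and $\phi_W$ is at most $30^\circ$.

Let $Y$ be the candidate obtained from $Z$ with $m=|W|$. By the choice of $Y$,
$$\|\phi_Z\|\,\|\phi_Y\|\ge\mathbf 1_Y^\top K\mathbf 1_Z\ge\mathbf 1_W^\top K\mathbf 1_Z\ge\frac{\sqrt3}2\|\phi_Z\|\,\|\phi_W\|.$$
Thus $K(Y)\ge\frac34K(W)\ge\frac3{20}|Y|$. By (10), $\|M\mathbf 1_Y\|^2\ge\frac3{40}|Y|$, so $Y$ satisfies (9). This proves Theorem 7. ∎

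## 5. Proof of Theorem 1

Put $c=10^{-14}$, $\beta=\log h/\log k$ and $\tau=10^{-8}$. Choose a rational $\gamma\in[2c\beta,4c\beta]$ of bit length $O(\log k)$, and put $\alpha=800\gamma/\tau$. Then $\gamma\le\tau$, $\alpha\le1/100$ and $72\alpha\le\beta$.

**Algorithm.** Compute $F^-$, $b$ and $r$ as in Section 2, and set $F=F^-$. While $j(F)<r/2$, do the following.

1. If $G-F$ has a cheap split of order at most $\min\{3,\lceil r/2\rceil\}$, add it to $F$ and begin the next iteration.
2. If $r\le5$, leave the loop. Otherwise build the matrix $M$ of Lemma 6 for $H=G-F$. Run Theorem 7 for every $s\le2r$ not exceeding the dimension of $M$. If no run returns a set, leave the loop.
3. Let $X$ be a returned set. While $|X|>\lceil r/2\rceil$, delete an index with the smallest row sum within $X$. Apply Lemma 6(a) to $X$, and add the resulting edge set to $F$.

Finally, complete $F$ using Lemma 4.

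**The set $F$ stays economical.** We only need to check step 3. Initially $|X|\le7400r$ and $M(X)/|X|\ge1/1400$. A deletion reduces $M(X)$ by at most $2M(X)/|X|$, so it does not decrease $M(X)/\bigl(|X|(|X|-1)\bigr)$. Since $r\ge6$, we have $\lceil r/2\rceil-1\ge r/3$. The final set therefore satisfies
$$\frac{M(X)}{|X|}\ge\frac1{1400}\cdot\frac{r/3}{7400r}\ge2\tau.$$
Lemma 6(a) gives an edge set of gain at least $q$, where $1\le q\le|X|\le\lceil r/2\rceil$. Its weight is at most
$$(2+\tau)q-2\tau|X|\le(2-\gamma)q.$$
This is a cheap split of an allowed order.

**Approximation ratio.** Suppose first that $\mathrm{OPT}>(1+\gamma)r$. By (4) and (2), the output has weight at most
$$b+2r\le\mathrm{OPT}+r\le\Bigl(1+\frac1{1+\gamma}\Bigr)\mathrm{OPT}\le(2-\gamma/2)\,\mathrm{OPT}.$$

Suppose instead that $\mathrm{OPT}\le(1+\gamma)r$. We show that the loop is never left at step 2. If $r\le5$, step 1 always succeeds by Lemma 5. If $r\ge6$ and step 1 fails, Lemmas 5 and 6(b) give a nonempty set $\mathcal G$ with $|\mathcal G|\le2r$ and $M(\mathcal G)\ge(1-\alpha)|\mathcal G|$. The run of Theorem 7 with $s=|\mathcal G|$ then succeeds.

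So the loop ends with $j\ge r/2$. By (4) and (2), the output has weight at most
$$b+2r-\gamma r/2\le(2-\gamma/2)(b+r)\le(2-\gamma/2)\,\mathrm{OPT}.$$
In both cases the ratio is at most $2-c\beta$.

**Running time.** There are at most $k$ iterations. Each takes time
$$\exp\bigl(O((2k)^{72\alpha})\bigr)\,\mathrm{poly}(n)\le\exp(O(k^\beta))\,\mathrm{poly}(n)=2^{O(h)}\mathrm{poly}(n). \qquad ∎$$

## 6. Proof of Theorem 3

When a reduction "answers" YES or NO, it outputs a fixed instance of that type.

### Part 1: from k-Cut to small-set expansion

Put $\tau=\eta/10$, $\gamma=\eta\tau/1000$ and $\varepsilon=\gamma^2=10^{-8}\eta^4$. Given $(G,k,B)$, compute $F^-$, $b$ and $r$, scaling $B$ along with the weights.

If $B<b+r$, answer NO, which is correct by (2). Otherwise, if $B>(1+\gamma)r$, then
$$\mathrm{OPT}\le b+2r\le B+r\le(2-\gamma/2)B\le(2-\varepsilon)B.$$
The input is then not a NO instance, and we answer YES. We may now assume
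$$b+r\le B\le(1+\gamma)r.$$

Start with $F=F^-$. Add cheap splits of order at most $\min\{3,\lceil r/2\rceil\}$ as long as one exists and $j<\gamma r$. If we reach $j\ge\gamma r$, then (4) gives $\mathrm{OPT}\le b+2r-\gamma^2r\le(2-\varepsilon)B$, and we answer YES. If the process stalls and $r\le5$, then Lemma 5 implies $\mathrm{OPT}>(1+\gamma)r\ge B$, and we answer NO.

In the remaining case, build the matrix $M$ of Lemma 6 for $G-F$, and put $s=r-j>(1-\gamma)r$. Pad $M$ with $\lceil2s/\eta\rceil$ zero rows and columns. Let $u=\mathbf 1-M\mathbf 1$, and output $(P,s)$, where
$$P=M+\frac{uu^\top}{\|u\|_1}.$$
The matrix $P$ is symmetric and stochastic, and its dimension is at least $2s$. The entries of $u$ lie in $[0,1]$ and $\|u\|_1\ge2s/\eta$. So every $s$-element set $X$ satisfies
$$M(X)\le P(X)\le M(X)+\eta s/2.$$

*YES instances.* Suppose $\mathrm{OPT}\le B$. Lemma 5 applies, with $s\le t\le(1+2\gamma)r\le(1+4\gamma)s$. Lemma 6(b) gives a set $\mathcal G$ with $|\mathcal G|\le(1+4\gamma)s$ and $M(\mathcal G)\ge(1-0.8\eta)s$. Add or delete indices to obtain a set $S$ of size exactly $s$. Each deletion loses at most 2, so
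$$P(S)\ge(1-0.8\eta-8\gamma)s\ge(1-\eta)s.$$

*NO instances.* Suppose some $s$-element set $X$ has $P(X)>\eta s$. Then $M(X)>\eta s/2$. Apply Lemma 6(a) to the non-padding indices of $X$. For some $q\le s$, we get an edge set of gain at least $q$ and weight at most $2q-0.4\eta s$. Add it to $F$ and complete by Lemma 4. This shows
$$\mathrm{OPT}\le(b+2j)+(2q-0.4\eta s)+2(s-q)\le b+2r-\eta r/5\le(2-\varepsilon)B.$$
So the input was not a NO instance. ∎

### Part 2: from small-set expansion to k-Cut

Put $\theta=\varepsilon/10$ and $\eta=\theta^3/32$. The case $s=1$ can be decided directly, so let $s\ge2$. Form the complete graph on the $N$ indices, with weights $w(uv)=P_{uv}+\theta/N$. Set $k=s+1$ and $B=(1+3\theta)s/2$.

In the YES case, isolate each vertex of $S$. This is a $k$-cut of weight at most
$$s-\tfrac12P(S)+\theta s\le B.$$

In the NO case, consider any $k$-cut of weight at most $s$. Let $X$ be the complement of a largest component, so $|X|\ge s$. Every vertex of $X$ lies in a component of size at most $N/2$. The terms $\theta/N$ therefore contribute at least $\theta|X|/4$ to the cut, and $|X|\le4s/\theta$. Averaging over the $s$-element subsets of $X$ gives
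$$P(X)\le\eta s\,\frac{|X|(|X|-1)}{s(s-1)}\le\frac{32\eta s}{\theta^2}=\theta s.$$
All edges leaving $X$ are cut, and their weight is at least $|X|-P(X)\ge(1-\theta)s$. Hence
$$\mathrm{OPT}\ge(1-\theta)s>(1-5\theta)(1+3\theta)s=(2-\varepsilon)B. \qquad ∎$$

## References

* [ABS] S. Arora, B. Barak, D. Steurer. Subexponential algorithms for Unique Games and related problems. *J. ACM* 62, 2015.
* [Bar] F. Barahona. On the k-cut problem. *Oper. Res. Lett.* 26, 2000.
* [GH] O. Goldschmidt, D. Hochbaum. A polynomial algorithm for the k-cut problem for fixed k. *Math. Oper. Res.* 19, 1994.
* [GLL1] A. Gupta, E. Lee, J. Li. An FPT algorithm beating 2-approximation for k-Cut. SODA 2018. arXiv:1710.08488.
* [GLL2] A. Gupta, E. Lee, J. Li. Faster exact and approximate algorithms for k-Cut. FOCS 2018. arXiv:1807.08144.
* [KL] K. Kawarabayashi, B. Lin. A nearly 5/3-approximation FPT algorithm for Min-k-Cut. SODA 2020.
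* [KwL] T. C. Kwok, L. C. Lau. Finding small sparse cuts by random walk. APPROX–RANDOM 2012.
* [LSS] D. Lokshtanov, S. Saurabh, V. Surianarayanan. A parameterized approximation scheme for Min k-Cut. FOCS 2020. arXiv:2005.00134.
* [LV] J. Li, T. Vaughn. Faster Minimum k-Cut I: Simple and sparse weighted graphs. arXiv:2609.27781, 2026.
* [Man] P. Manurangsi. Inapproximability of maximum biclique problems, Minimum k-Cut and Densest At-Least-k-Subgraph from the Small Set Expansion Hypothesis. *Algorithms* 11, 2018. arXiv:1705.03581.
* [Nar] H. Narayanan. The principal lattice of partitions of a submodular function. *Linear Algebra Appl.* 144, 1991.
* [NNI] H. Nagamochi, K. Nishimura, T. Ibaraki. Computing all small cuts in an undirected network. *SIAM J. Discrete Math.* 10, 1997.
* [OT] S. Oveis Gharan, L. Trevisan. Approximating the expansion profile and almost optimal local graph clustering. FOCS 2012. arXiv:1204.2021.
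* [RaS] R. Ravi, A. Sinha. Approximating k-cuts using network strength as a Lagrangean relaxation. *European J. Oper. Res.* 186, 2008.
* [RS] P. Raghavendra, D. Steurer. Graph expansion and the Unique Games Conjecture. STOC 2010.
* [SV] H. Saran, V. Vazirani. Finding k cuts within twice the optimal. *SIAM J. Comput.* 24, 1995.
* [XCY] M. Xiao, L. Cai, A. C. Yao. Tight approximation ratio of a general greedy splitting algorithm for the minimum k-way cut problem. *Algorithmica* 59, 2011.
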